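\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\title{Inverse excursion theory for the Wright--Fisher diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Wright--Fisher diffusion with any finite number of alleles and a regular boundary is determined by the times at which its alleles are absent. The joint law of these zero sets identifies the population size and the entire drift, including parent-dependent mutation and arbitrary smooth frequency-dependent selection. Reversibility is not required, and no positive frequency is ever observed. Consequently, distinct diffusions have mutually singular zero sets. The proof conditions each allele to make one excursion with a prescribed lifetime, which forces the path onto an explicit broken geodesic. In the reversible case we prove more: the law of the zero set of a single allele determines the law of its whole frequency process, although that process is in general not Markov.
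\end{abstract}

\maketitle

\section{Introduction}

The Wright--Fisher diffusion is the standard description of allele frequencies in a large population subject to random reproduction, mutation and selection. When mutation is weak enough, each allele is repeatedly lost and reintroduced, so that its history breaks up into excursions from zero. Jenkins, Koskela, Rivero, Sant, Span\`o and Valenti\'c \cite{JKRSSV} constructed these excursions for two neutral alleles and proposed them as a route to inference; see \cite{SV} for the Moran model. They showed that the set of times at which an allele with mutation parameter $\theta$ is absent has Hausdorff dimension $1-\theta$. This reads one number off each zero set. Selection leaves that number unchanged, since on a bounded time interval it alters the law of the path only by a density \cite{Jenkins}. It is natural to ask how much of the model the zero sets really contain.

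In this article we show that they contain all of it. We consider $K$ alleles and an arbitrary smooth drift, subject only to the multi-allele form of the condition $0<\theta<1$. Suppose that an observer is told, at each time, which alleles are present and nothing else. Our main result, Theorem \ref{main}, states that the law of this record determines the generator. Thus $K$ random subsets of the time axis encode $K-1$ functions of $K-1$ variables. If mutation is parent-independent with distinct rates, then even the single set of times at which some allele is missing is enough. For reversible diffusions, Theorem \ref{reversible} treats any subset of the alleles: the law of their zero sets determines the law of their frequencies, whatever the number and the parameters of the unobserved alleles.

For two alleles, uniqueness results of this kind go back to Krein's theory of strings, by which the inverse local time at an endpoint determines a diffusion in natural scale \cite{Knight,KW}; see also \cite{BC} for exit times. The results that we know of in higher dimensions use the \emph{positions} at which the process is seen. This is true of Kwa\'snicki's theorem on boundary traces in a half-plane \cite{Kwasnicki}, of the probabilistic Calder\'on problem \cite{PS}, and of the boundary control method \cite{BK,KKL}, whose non-self-adjoint version in \cite{KL} needs a geometric control condition as well. Closest to our argument is the work of Albeverio and Marinelli \cite{AM}, who recover a gradient drift inside a domain from transition probabilities outside it, using small-time asymptotics and the X-ray transform. We borrow that pairing of tools. In our setting, however, the position within a face is hidden, the drift need not be a gradient, and the generator degenerates exactly where the observations are made. The main new idea is that times can replace positions: once the lifetimes of all the alleles are prescribed, there is only one cheapest way for the population to realise them.

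We collect the necessary boundary and small-time estimates in Section \ref{SectionElementary}. In Section \ref{SectionKilled} we compare a reversible diffusion with the one killed at the loss of an allele, and prove Theorem \ref{reversible}. This relies on a unique continuation property at a degenerate face, which is proved in Appendix \ref{SectionAppendix}. In Section \ref{SectionExcursions} we drop reversibility, study excursions with prescribed lifetimes, and deduce Theorem \ref{main} and its consequences for mutual singularity.

\section{Elementary results for multi-allele diffusions}\label{SectionElementary}

Fix $K\geq2$ and let $\Delta:=\{x\in[0,1]^K:\sum_i x_i=1\}$, with relative interior $\Delta^\circ$, vertices $e_i$ and facets $F_i:=\{x\in\Delta:x_i=0\}$. Consider the diffusion $X=(X^1,\dots,X^K)$ on $\Delta$ with generator $c\G$, where
\begin{equation}\label{generator}
\G=\frac12\sum_{i,j}a_{ij}(x)\frac{\partial^2}{\partial x_i\partial x_j}+\sum_i b_i(x)\frac{\partial}{\partial x_i},\qquad a_{ij}(x)=x_i(\delta_{ij}-x_j).
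\end{equation}
The constant $c>0$ represents the inverse population size. The drift $b$ is $C^\infty$ up to the boundary, $\sum_ib_i=0$, and $b_i>0$ on $F_i$. The martingale problem is well posed, $X$ is Feller, and smooth functions form a core \cite[Theorem 8.2.8]{EK}. Unless stated otherwise we assume that
\begin{equation}\label{assumption}
0<\theta_i(x):=2b_i(x)<1\qquad\text{for all $i$ and all }x\in F_i.
\end{equation}
For $K=2$ this says that both endpoints are regular. For the usual drift
\[
b_i(x)=\frac12\sum_{j\neq i}(x_jq_{ji}-x_iq_{ij})+x_i\Big(s_i(x)-\sum_jx_js_j(x)\Big),
\]
it says that the mutation rates satisfy $0<q_{ji}<1$, and it places no restriction on the fitnesses $s_i$. It does not require the vertices to be accessible.

\begin{definition}
The \emph{zero set} of allele $i$ is $\cR_i:=\{t\geq0:X^i_t=0\}$. The \emph{record} of $X$ is $(\cR_1,\dots,\cR_K)$, with the $\sigma$-field generated by the events $\{\cR_i\cap[s,t]\neq\emptyset\}$.
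\end{definition}

We write $\PP_x$ for the law of $X$ started at $x$, and mark with a prime the objects belonging to a second diffusion $X'$. Since $c$ only rescales time, we take $c=1$ whenever a single diffusion is under discussion. The maximum norm is $|\cdot|$, the Euclidean norm is $\|\cdot\|$, and $C$ denotes a constant which may change from line to line. The exponential martingale inequality gives
\begin{equation}\label{oscillation}
\sup_x\PP_x\Big(\sup_{s\leq t}|X_s-x|\geq\rho\Big)\leq Ce^{-\rho^2/(Ct)},\qquad t,\rho\in(0,1].
\end{equation}

As in \cite{Jenkins}, we study the boundary by comparison with squared Bessel processes. Let $S$ be a non-empty proper set of alleles and put $Y:=\sum_{i\in S}X^i$. While $Y\leq1/2$, the clock $u=\frac14\int_0^t(1-Y_s)\dif s$ runs at a rate in $[1/8,1/4]$, and in this clock
\begin{equation}\label{bessel}
\dif Y=\delta\dif u+2\sqrt Y\dif B,\qquad \delta:=\frac{4\sum_{i\in S}b_i(X)}{1-Y},
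\end{equation}
for a Brownian motion $B$. As long as $\delta$ stays in $[\delta_-,\delta_+]$, the Yamada--Watanabe comparison argument \cite[Chapter IX, Section 3]{RY} places $Y$ between the squared Bessel processes of dimensions $\delta_-$ and $\delta_+$ driven by $B$ from the same starting point.

We use three classical facts about a squared Bessel process of constant dimension $\delta>0$ \cite{Bertoin,RY}, in which $G_\alpha$ denotes a Gamma$(\alpha,1)$ variable. Started from $0$, its value at time $u$ has the law of $2uG_{\delta/2}$. Started from $0$, its zero set has Hausdorff dimension $(1-\delta/2)_+$ in every interval $[0,u]$, $u>0$. Started from $\eta$ with $\delta<2$, it first hits $0$ at a time distributed as $\eta/(2G_{1-\delta/2})$.

\begin{lemma}\label{dimension}
Let $S$ be a non-empty proper set of alleles and $\cR_S:=\bigcap_{i\in S}\cR_i$. Almost surely, for every $t\in\cR_S$,
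\[
\lim_{h\searrow0}\dimH(\cR_S\cap[t-h,t+h])=\Big(1-\sum_{i\in S}\theta_i(X_t)\Big)_+.
\]
\end{lemma}
\begin{proof}
Fix rationals $q\geq0$ and $0<\delta_-<\delta_+$. Let $T$ be the first point of $\cR_S\cap[q,\infty)$, and let $T_*$ be the first time from $T$ onwards at which $Y\geq1/2$ or $\delta\notin(\delta_-,\delta_+)$. The time change is bi-Lipschitz on $[T,T_*]$, so comparison gives, almost surely,
\[
(1-\delta_+/2)_+\leq\dimH(\cR_S\cap[q,v])\leq(1-\delta_-/2)_+\qquad\text{for all }v\in(T,T_*).
\]
At $t\in\cR_S$ we have $Y=0$ and $\delta=2\sum_{i\in S}\theta_i(X_t)$. Take $\delta_\pm$ close to this value and on either side of it. By continuity of $X$, the bounds apply to every sufficiently small neighbourhood $[q,v]$ of $t$ in $[0,\infty)$ with $q$ rational.
\end{proof}

The next lemma says that losing and regaining rare alleles costs nothing on the scale of large deviations.

\begin{lemma}\label{cheap}
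\begin{enumerate}
\item[(a)] For every $h>0$, $\sup_{x:x_i\leq\eta}\PP_x(\cR_i\cap[0,h]=\emptyset)\to0$ as $\eta\to0$.
\item[(b)] Let $U$ be a neighbourhood of $y\in\Delta$ and let $\beta>0$. There are a neighbourhood $U^0$ of $y$ and a compact set $M\subset U\cap\Delta^\circ$ such that, for all small $t$,
\[
\inf_{x\in U^0}\PP_x\big(\cR_i\cap[0,t]\neq\emptyset\text{ for every $i$ with }y_i=0,\ X_t\in M\big)\geq e^{-\beta/t}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{assumption} there are $\rho_0\in(0,1/4)$ and $0<\delta_-<\delta_+<2$ such that, for $S=\{i\}$, the coefficient $\delta$ in \eqref{bessel} lies in $[\delta_-,\delta_+]$ while $X^i\leq2\rho_0$. As $\eta\to0$, the upper comparison process hits $0$ before time $h/8$ and before level $2\rho_0$ with probability tending to one. This gives (a).

For (b) we first move a single coordinate. Given $\rho\leq\rho_0$ and $\beta_0>0$, we claim that there is $\eta\in(0,\rho)$ with the following property for all small $t$. If $x_i\leq\eta$ and $v\in\{0,\eta\}$, then with $\PP_x$-probability at least $e^{-\beta_0/t}$ the coordinate $X^i$ reaches $v$ by time $t$ and before $X$ has moved by $\rho$. Indeed, the upper comparison process hits $0$ by time $t/8$ with probability at least $\PP(G_{1-\delta_+/2}\geq4\eta/t)$. The lower one is above $\eta$ at time $t/8$ with probability at least $\PP(G_{\delta_-/2}\geq4\eta/t)$. Both exceed $e^{-5\eta/t}$ for small $t$. Subtracting \eqref{oscillation} proves the claim, provided $5\eta<\beta_0\wedge(\rho^2/C)$.

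Take $\beta_0=\beta/(8K^2)$, and $\rho_1\leq\rho_0$ so small that $U$ contains the closed ball of radius $(2K+2)\rho_1$ about $y$. For $k=1,\dots,K$, let $\eta_k$ be given by the claim for $\rho_k$, and put $\rho_{k+1}:=\eta_k/(2K)$. Then $\sum_{j=k+1}^{K+1}\rho_j\leq\eta_k/2$. Let $U^0$ be the ball of radius $\rho_{K+1}$ about $y$, and ask the process to make the following moves.
\begin{enumerate}
\item For $k=K,\dots,1$ in turn, bring $X^k$ to $0$ if $y_k=0$.
\item For $k=1,\dots,K$ in turn, bring $X^k$ to $\eta_k$ if it is below that level.
\item Move by less than $\rho_{K+1}$ for the rest of $[0,t]$.
\end{enumerate}
Each move of $X^k$ is allowed time $t/(2K)$ and displacement $\rho_k$. The bound on $\sum_{j>k}\rho_j$ ensures that $X^k\leq\eta_k$ when it is moved in the first stage, and that $X^k_t\geq\eta_k/2$ at the end. Hence $X_t$ lies in a fixed compact subset of $U\cap\Delta^\circ$. By the strong Markov property and \eqref{oscillation}, the whole sequence has probability at least $\frac12e^{-4K^2\beta_0/t}\geq e^{-\beta/t}$ for small $t$.
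\end{proof}

The map $x\mapsto2\sqrt x$ identifies the Riemannian metric associated with $a$ with that of an orthant of the sphere of radius $2$ \cite{AS}. The corresponding distance, and the energy of a path $\xi\in C([0,1],\Delta)$, are
\[
d(x,y):=2\arccos\sum_i\sqrt{x_iy_i},\qquad I(\xi):=2\sum_i\int_0^1\Big(\frac{\dif}{\dif t}\sqrt{\xi_i(t)}\Big)^2\dif t,
\]
with $I(\xi)=\infty$ unless each $\sqrt{\xi_i}$ is absolutely continuous. The sublevel sets of $I$ are compact. We write $X^{(\eps)}:=(X_{\eps t})_{t\in[0,1]}$.

\begin{lemma}\label{LD}
\begin{enumerate}
\item[(a)] Regardless of \eqref{assumption}, for every closed $A\subset C([0,1],\Delta)$,
\[
\limsup_{\eps\to0}\eps\log\sup_x\PP_x(X^{(\eps)}\in A)\leq-\inf_AI.
\]
\item[(b)] If $M\subset\Delta^\circ$ is compact, $U$ is a neighbourhood of $y\in\Delta$, and $t>0$, then
\[
\liminf_{\eps\to0}\eps\log\inf_{x\in M}\PP_x(X_{\eps t}\in U)\geq-\max_{x\in M}\frac{d(x,y)^2}{2t}.
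\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a step function $f:[0,1]\to\mathbb R^K$, the functional
\[
\Lambda_f(\xi):=\sum_i\Big(\int_0^1f_i\dif\xi_i-\frac12\int_0^1f_i^2\xi_i\dif t\Big)
\]
is continuous. Since $f^\top a(x)f\leq\sum_ix_if_i^2$ and $b$ is bounded, $\EE_x[\exp(\Lambda_f(X^{(\eps)})/\eps)]$ is bounded in $x$ and $\eps$. By \eqref{oscillation} the laws of $X^{(\eps)}$ are exponentially tight, uniformly in $x$. Chebyshev's inequality and a finite covering therefore give (a) with $\sup_f\Lambda_f$ in place of $I$. If $\sup_f\Lambda_f(\xi)<\infty$, then Riesz's theorem gives $\dif\xi_i=g_i\xi_i\dif t$ with $\sup_f\Lambda_f(\xi)=\frac12\sum_i\int g_i^2\xi_i\dif t$. The derivative of $\sqrt{\xi_i+\eta}$ is at most $|g_i|\sqrt{\xi_i}/2$ in absolute value, and letting $\eta\to0$ shows that $I(\xi)\leq\sup_f\Lambda_f(\xi)$.

For (b), take $\tilde y\in\Delta^\circ$ in the interior of $U$. The geodesics from $M$ to $\tilde y$ stay in a compact subset of $\Delta^\circ$, where $\G$ is uniformly elliptic. Apply the uniform Freidlin--Wentzell lower bound \cite[Chapter 5]{FW} to thin tubes around them, and let $\tilde y\to y$.
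\end{proof}

Lemmas \ref{cheap}(b) and \ref{LD}(b), together with the compactness of $\Delta$, show that
\begin{equation}\label{support}
\inf_x\PP_x(X_1\in U)>0\qquad\text{for every non-empty open }U\subset\Delta.
\end{equation}
Combined with ellipticity in an interior ball, this gives Doeblin's condition. Hence $X$ has a unique stationary law, to which it converges in total variation uniformly in the starting point.

We finish this section by showing that the record allows us to start the process at a vertex, even if no vertex is ever visited.

\begin{proposition}\label{vertex}
If the records of $X$ and $X'$ have the same law for some initial distributions, then they have the same law under $\PP_e$ and $\PP'_e$ for every vertex $e$.
\end{proposition}
\begin{proof}
Take $e=e_1$, and let $B_t$ be the event that $\cR_j$ meets $[1,1+t]$ for every $j\neq1$. By \eqref{support} and Lemma \ref{cheap}(b), $t\log\PP(B_t)\to0$ as $t\to0$. On $B_t$ we have $|X_{1+t}-e|\leq2K\sup_{s\leq t}|X_{1+s}-X_1|$. By \eqref{oscillation}, the conditional law $\nu_t$ of $X_{1+t}$ given $B_t$ therefore converges to the point mass at $e$, and so does $\nu'_t$. As $B_t$ depends only on the record, the Markov property shows that the records have the same law under $\PP_{\nu_t}$ and $\PP'_{\nu'_t}$.

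Consider the events
\[
D_h:=\bigcap_{k=1}^n\{\cR_{i_k}\cap[s_k,t_k+h]\neq\emptyset\},\qquad O_\eta:=\bigcap_{k=1}^n\Big\{\min_{[s_k,t_k]}X^{i_k}<\eta\Big\}.
\]
The first is closed in path space, and the second is open and contains $D_0$. For $h>0$, Lemma \ref{cheap}(a) and the strong Markov property give $p_\eta:=\sup_x\PP'_x(O_\eta\setminus D_h)\to0$ as $\eta\to0$. Since the path laws depend continuously on the initial distribution,
\[
\PP_e(D_h)\geq\limsup_{t\to0}\PP_{\nu_t}(D_h)=\limsup_{t\to0}\PP'_{\nu'_t}(D_h)\geq\PP'_e(O_\eta)-p_\eta\geq\PP'_e(D_0)-p_\eta.
\]
Letting $\eta\to0$ and then $h\to0$ gives $\PP_e(D_0)\geq\PP'_e(D_0)$, and equality follows by symmetry. The events $D_0$ form a generating $\pi$-system.
\end{proof}

\section{Killed reversible diffusions}\label{SectionKilled}

In this section mutation is parent-independent and selection is a gradient, so that
\begin{equation}\label{gradient}
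b_i(x)=\tfrac12(\theta_i-|\theta|x_i)+(a\nabla W)_i(x),\qquad|\theta|:=\sum_j\theta_j,
\end{equation}
with constants $\theta_j>0$ and a smooth function $W$. This covers haploid selection and diploid selection with any dominance. The diffusion is reversible with respect to the probability measure $m(\dif x)\propto e^{2W(x)}\prod_jx_j^{\theta_j-1}\dif x$. In place of \eqref{assumption}, we only require $\theta_i<1$ for the alleles $i$ which are observed.

For such an allele, the semigroup of $X$ and that of the process killed on $F_i$ are
\[
P_tf(x):=\EE_x[f(X_t)],\qquad P^i_tf(x):=\EE_x\big[f(X_t)1_{\{\cR_i\cap[0,t]=\emptyset\}}\big].
\]
Both are strongly continuous on $L^2(m)$, and both are symmetric by time reversal. Thus $P_t=e^{-tH/2}$ and $P_t^i=e^{-tH_i/2}$ for non-negative self-adjoint operators $H$ and $H_i$. On smooth functions $H=-2\G$, and on its whole domain $\langle Hf,f\rangle=\int\nabla f^\top a\nabla f\dif m$.

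\begin{lemma}\label{domain}
If $f$ is smooth on $\Delta$, then $g:=x_i^{1-\theta_i}f$ belongs to the domain of $H_i$, and $H_ig=-2\G g$.
\end{lemma}
\begin{proof}
Away from $F_i$,
\[
\G g=x_i^{1-\theta_i}\G f+(1-\theta_i)x_i^{-\theta_i}\Big[\big(b_i-\tfrac12\theta_i(1-x_i)\big)f+(a\nabla f)_i\Big].
\]
The term in square brackets is divisible by $x_i$, so $\G g$ is bounded. Apply It\^o's formula up to the time at which $X^i$ falls to $1/n$, and let $n\to\infty$. As $g$ is continuous and vanishes on $F_i$, we get $P^i_tg-g=\int_0^tP^i_s\G g\dif s$.
\end{proof}

Let $r_i(x):=2\arcsin\sqrt{x_i}$ be the distance from $x$ to $F_i$. The next result recovers this function from the abstract pair of operators $(H,H_i)$. The idea of detecting distance by waves comes from the boundary control method, and in particular from its operator form in \cite{Belishev}.

\begin{proposition}\label{waves}
For every $\rho>0$ and $f\in L^2(m)$, the following are equivalent:
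\begin{enumerate}
\item[(i)] $f=0$ almost everywhere on $\{r_i<\rho\}$;
\item[(ii)] $\cos(t\sqrt H)f=\cos(t\sqrt{H_i})f$ for all $|t|\leq\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i). Take a bounded $g$ and put $k(t):=\langle f,\cos(t\sqrt H)g-\cos(t\sqrt{H_i})g\rangle$, which is bounded, continuous and even. By the spectral theorem,
\[
\Big|\frac1{\sqrt{2\pi s}}\int_{\mathbb R}e^{-t^2/(2s)}k(t)\dif t\Big|=|\langle f,P_sg-P^i_sg\rangle|\leq C\sup_{x:r_i(x)\geq\rho}\PP_x(\cR_i\cap[0,s]\neq\emptyset).
\]
By Lemma \ref{LD}(a), the right-hand side is at most $e^{-(\rho^2-o(1))/(2s)}$ as $s\to0$. Hence the Laplace transform of $v\mapsto k(\sqrt v)/\sqrt v$ at $\lambda$ is $O(e^{-\lambda\rho_1^2})$ as $\lambda\to\infty$, for every $\rho_1<\rho$. A function with this property vanishes almost everywhere on $(0,\rho^2)$ \cite[Appendix 2]{Simon}, which gives (ii).

Assume (ii). Let $\chi$ be a smooth probability density supported in $(-h,h)$, where $h<\rho$, and put $u(t):=\int\chi(s)\cos((t-s)\sqrt H)f\dif s$. Then $u$ is a smooth $L^2(m)$-valued function. For $|t|<\rho-h$ the same formula holds with $H_i$, so $u(t)$ is in the domains of both operators and $Hu=H_iu=-u''$. By Proposition \ref{UCP}, $u(0)$ vanishes on $\{r_i<\rho-h\}$. Letting $h\to0$ gives (i).
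\end{proof}

\begin{theorem}\label{reversible}
Let $X$ and $X'$ be stationary Wright--Fisher diffusions with drifts of the form \eqref{gradient}, possibly with different numbers of alleles and different constants $c,c'$. Let $S$ be a non-empty set of common labels such that $\theta_i,\theta'_i<1$ for $i\in S$. If $(\cR_i)_{i\in S}$ and $(\cR'_i)_{i\in S}$ have the same law, then the processes $(X^i)_{i\in S}$ and $(X'^{\,i})_{i\in S}$ have the same law.
\end{theorem}
\begin{proof}
We now have $P_t=e^{-tcH/2}$ and $P^i_t=e^{-tcH_i/2}$. Call a finite product of the operators $P_t$ and $P_t^i$, $i\in S$, a \emph{word}. For a word $w$, the number $\langle1,w1\rangle$ is the probability that specified zero sets avoid specified time intervals. It therefore equals $\langle1,w'1\rangle$, where $w'$ is the corresponding word for $X'$. The adjoint of a word is the reversed word, so $\langle w_11,w_21\rangle=\langle w_1'1,w_2'1\rangle$ for any two words.

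It follows that $w1\mapsto w'1$ extends to a unitary map between the closed spans of these vectors. Extend it by zero to an operator $T:L^2(m)\to L^2(m')$. The spans and their orthogonal complements are invariant under the semigroups, so
\[
T1=1,\qquad T^*1=1,\qquad TP_t=P'_tT,\qquad TP^i_t=P'^{\,i}_tT.
\]
Thus $T$ and $T^*$ intertwine all bounded Borel functions of $cH$ and $c'H'$, and likewise of $cH_i$ and $c'H_i'$.

Let $\Pi_{i,\rho}$ be multiplication by the indicator of $\{r_i/\sqrt c\geq\rho\}$. By Proposition \ref{waves}, its range consists of those $f$ for which $\cos(t\sqrt{cH})f=\cos(t\sqrt{cH_i})f$ for $|t|\leq\rho$. So $T$ maps the range of $\Pi_{i,\rho}$ into that of $\Pi'_{i,\rho}$, and $T^*$ maps the latter into the former. This gives $T\Pi_{i,\rho}=\Pi'_{i,\rho}T\Pi_{i,\rho}=\Pi'_{i,\rho}T$. Consequently the numbers
\[
\langle1,\Pi_{i_1,\rho_1}P_{t_1}\Pi_{i_2,\rho_2}\cdots P_{t_{n-1}}\Pi_{i_n,\rho_n}1\rangle,\qquad t_k\geq0,\quad i_k\in S,
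\]
are the same for both diffusions. They determine the finite-dimensional distributions of $(r_i(X)/\sqrt c)_{i\in S}$. The essential supremum of $r_i/\sqrt c$ is $\pi/\sqrt c$, so $c=c'$, and the result follows.
\end{proof}

\begin{remark}\label{sharp}
Among $K$-allele diffusions satisfying \eqref{assumption} and \eqref{gradient}, any $K-1$ zero sets therefore determine the generator. The number $K-1$ cannot be lowered: when $W=0$, the law of $(X^3,\dots,X^K)$ depends on $\theta_1$ and $\theta_2$ only through their sum.
\end{remark}

\section{Excursions with prescribed lifetimes}\label{SectionExcursions}

We return to a general drift satisfying \eqref{assumption}. The construction of $T$ above depended on symmetry, and we replace it by a pathwise argument. We ask the alleles to appear one after another, to make one long excursion each, and to disappear in the order in which they arrived. On a short time scale, this will force the diffusion to follow one of the paths defined next.

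\begin{definition}\label{relay}
Choose $n\geq2$ of the alleles in some order, and label them $1,\dots,n$. Let $A_1,\dots,A_n>0$ and $\alpha_1<\dots<\alpha_n<\alpha_1+\pi$. For $s\in[\alpha_2,\alpha_{n-1}+\pi]$ put
\[
g_j(s):=A_j\sin(s-\alpha_j)1_{[\alpha_j,\alpha_j+\pi]}(s),\qquad j\leq n,
\]
and put $g_j:=0$ for the other alleles. The \emph{relay} with these parameters is the path $\gamma_j:=g_j^2/\|g\|^2$, parametrised by $t\in[0,1]$ with $\dif t$ proportional to $\|g(s)\|^{-2}\dif s$. The \emph{lifetime} of allele $j$ is the interval $J_j:=\{t\in[0,1]:\gamma_j(t)>0\}$.
\end{definition}

The vector $g$ never vanishes, and the relay runs from $e_1$ to $e_n$. The time reversal of a relay is again a relay, with the same energy.

Write $z_j:=\sqrt{\gamma_j}$ and $\varrho:=\|g\|$, so that $\dif s/\dif t=C_0\varrho^2$ for a constant $C_0$. Each $g_j^2$ has a Lipschitz derivative, and hence so does $\varrho$. On $J_j$ we have $g_j''=-g_j$, which gives
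\begin{equation}\label{ODE}
\dot z_j=C_0(g_j'\varrho-g_j\varrho'),\qquad\ddot z_j=-\lambda z_j,\qquad\text{where }\lambda:=C_0^2\varrho^3(\varrho+\varrho'').
\end{equation}
Here $\dot z_j$ is Lipschitz on $J_j$, and the second identity holds almost everywhere. The important point is that the bounded function $\lambda$ does not depend on $j$. Differentiating $\|z\|^2=1$ twice shows that $\lambda=\|\dot z\|^2$ almost everywhere. We also see from \eqref{ODE} that $\dot z_1(0)=\dot z_n(1)=0$, and that $z_j$ has a simple zero at each endpoint of $J_j$ which does not belong to $J_j$.

Fix $\ell\in(0,1)$ smaller than the length of every non-empty lifetime and such that $\ell^2\sup\lambda<1$. By an \emph{excursion interval} of allele $j$ along a path $\xi$ we mean a connected component of $\{t\in[0,1]:\xi_j(t)>0\}$.

\begin{definition}
Let $E_\gamma$ be the set of paths $\xi\in C([0,1],\Delta)$ such that, for every $j\leq K$, each excursion interval of allele $j$ is contained in $J_j$ or has length at most $\ell$.
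\end{definition}

A path lies outside $E_\gamma$ exactly when some $\xi_j$ is positive on a closed interval which is longer than $\ell$ and not contained in $J_j$. Thus $E_\gamma$ is closed, and $\{X^{(\eps)}\in E_\gamma\}$ is an event of the record.

\begin{lemma}\label{minimiser}
The relay $\gamma$ is the unique minimiser of $I$ on $E_\gamma$.
\end{lemma}
\begin{proof}
Let $\xi\in E_\gamma$ have finite energy, put $\zeta_j:=\sqrt{\xi_j}$, and let $J$ be an excursion interval of allele $j$. If $J$ has length at most $\ell$, then $\zeta_j$ vanishes at one of its endpoints. So $\int_J\zeta_j^2\leq\ell^2\int_J\dot\zeta_j^2$, and $\int_J(\dot\zeta_j^2-\lambda\zeta_j^2)>0$.

If $J\subset J_j$, then \eqref{ODE} gives, on $J$,
\[
\dot\zeta_j^2-\lambda\zeta_j^2=z_j^2\Big(\frac{\dif}{\dif t}\frac{\zeta_j}{z_j}\Big)^2+\frac{\dif}{\dif t}\Big(\frac{\zeta_j^2\dot z_j}{z_j}\Big).
\]
The last term integrates to zero. Indeed, at an endpoint $t_0$ where $\zeta_j$ vanishes we have $\zeta_j(t)^2=o(|t-t_0|)$ by the Cauchy--Schwarz inequality, while $z_j$ has at most a simple zero. Any other endpoint is $0$ or $1$ and belongs to $J_j$, so that $\dot z_j=0$ there. Hence $\int_J(\dot\zeta_j^2-\lambda\zeta_j^2)\geq0$. Equality requires $\zeta_j/z_j$ to be constant on $J$, which forces $J=J_j$.

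Summing over excursion intervals and alleles,
\[
\tfrac12I(\xi)\geq\int_0^1\lambda\sum_j\zeta_j^2\dif t=\int_0^1\lambda\dif t=\tfrac12I(\gamma).
\]
If equality holds, then $\xi_j=c_j\gamma_j$ with constants $c_j\geq0$, and so $\sum_j(c_j-1)\gamma_j\equiv0$. Since the alleles appear one at a time, we find successively that $c_1=\dots=c_n=1$.
\end{proof}

\begin{proposition}\label{concentration}
Let $\gamma$ be a relay and let $\beta,\rho>0$.
\begin{enumerate}
\item[(a)] There is a neighbourhood $U_0$ of $\gamma(0)$ such that, for every neighbourhood $U_1$ of $\gamma(1)$ and all small $\eps$,
\[
\inf_{x\in U_0}\PP_x(X^{(\eps)}\in E_\gamma,\ X_\eps\in U_1)\geq e^{-(I(\gamma)+\beta)/\eps}.
\]
\item[(b)] There is $\chi>0$, not depending on $\beta$, such that for all small $\eps$,
\begin{align*}
\sup_x\PP_x(X^{(\eps)}\in E_\gamma)&\leq e^{-(I(\gamma)-\beta)/\eps},\\
\sup_x\PP_x\Big(X^{(\eps)}\in E_\gamma,\ \sup_{[0,1]}|X^{(\eps)}-\gamma|\geq\rho\Big)&\leq e^{-(I(\gamma)+\chi)/\eps}.
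\end{align*}
\end{enumerate}
In particular, under $\PP_{\gamma(0)}$ conditioned on $\{X^{(\eps)}\in E_\gamma\}$, the path $X^{(\eps)}$ converges to $\gamma$ in probability.
\end{proposition}
\begin{proof}
Part (b) follows from Lemmas \ref{LD}(a) and \ref{minimiser}, because $I$ has compact sublevel sets.

For (a), take a partition $0=t_0<\dots<t_N=1$ of mesh less than $\ell/4$ which contains the endpoints of all lifetimes, and put $y_k:=\gamma(t_k)$. We have $\sum_kd(y_k,y_{k+1})^2/(2(t_{k+1}-t_k))\leq I(\gamma)$. So we can choose $0<h<\frac12\min_k(t_{k+1}-t_k)$ and neighbourhoods $V_k$ of $y_k$ with
\begin{equation}\label{budget}
\sum_{k=0}^{N-1}\sup_{x\in V_k}\frac{d(x,y_{k+1})^2}{2(t_{k+1}-t_k-2h)}<I(\gamma)+\frac\beta2.
\end{equation}
We use Lemma \ref{cheap}(b) with $\beta h/(8N)$ in place of $\beta$. For $k<N$, apply it at $y_k$ with $U=V_k$, obtaining a starting neighbourhood $V_k^0$ and a compact set $M_k\subset V_k\cap\Delta^\circ$. Set $U_0:=V_0^0$, which does not depend on $U_1$, and $V_N^0:=U_1$. For $k\geq1$, apply the lemma again at $y_k$ with $U=V_k^0$, obtaining a starting neighbourhood $V_k^1$.

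We ask $X^{(\eps)}$ to do the following for each $k<N$.
\begin{enumerate}
\item During $[t_k,t_k+h]$, pass from $V_k^0$ to $M_k$, with a zero of every allele absent from $y_k$.
\item During $[t_k+h,t_{k+1}-h]$, pass from $M_k$ to $V_{k+1}^1$.
\item During $[t_{k+1}-h,t_{k+1}]$, pass from $V_{k+1}^1$ to $V_{k+1}^0$, with a zero of every allele absent from $y_{k+1}$.
\end{enumerate}
By the Markov property, Lemmas \ref{cheap}(b) and \ref{LD}(b), and \eqref{budget}, this has probability at least $e^{-(I(\gamma)+\beta)/\eps}$ for small $\eps$.

It remains to check that such a path lies in $E_\gamma$. Suppose that an excursion interval of allele $j$ contains a time $t\notin J_j$. Then $t\in[t_k,t_l]$ with $l\in\{k,k+1\}$, where allele $j$ is absent from both $y_k$ and $y_l$. It has a zero in $[t_k-h,t_k]$ unless $k=0$, and a zero in $[t_l,t_l+h]$ unless $l=N$. The length of the excursion interval is thus at most $\ell/4+2h<\ell$.
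\end{proof}

\subsection{Integrals along relays}
Proposition \ref{concentration} will give us access to integrals along relays. A relay spends part of its time in the boundary, and this part has to be separated from the crossing of the interior.

\begin{lemma}\label{Xray}
Let $K\geq3$.
\begin{enumerate}
\item[(a)] If a smooth one-form $\omega$ on $\Delta$ satisfies $\int_\gamma\omega=0$ for every relay $\gamma$, then $\omega=\dif\varphi$ for a smooth function $\varphi$.
\item[(b)] If a continuous function $V$ on $\Delta$ satisfies $\int_0^1V(\gamma(t))\dif t=0$ for every relay $\gamma$, then $V=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\Phi:\Delta\to\Delta$ by $\Phi_j(w):=w_j^2/\|w\|^2$. It is a smooth homeomorphism which preserves each face and is a diffeomorphism of its relative interior. In the coordinate $w$, a relay is the polygonal path $w=g/\sum_jg_j$.

Let $\Delta_S$ be the face spanned by a set $S$ of $n\geq3$ alleles. A relay of these alleles stays in the relative boundary $\partial\Delta_S$, except for one straight chord, which it traverses for $s\in[\alpha_n,\alpha_1+\pi]$. Conversely, let $p$ and $q$ lie in the relative interiors of two different facets of $\Delta_S$, and suppose that the ratios $p_j/q_j\in[0,\infty]$, $j\in S$, are distinct. Then
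\[
p_j\cos s+q_j\sin s=A_j\sin(s-\alpha_j),\qquad\alpha_j=-\arctan(p_j/q_j),\quad A_j>0.
\]
Ordering the alleles by $\alpha_j$, we get $\alpha_1=-\pi/2$, $\alpha_n=0$, and a relay whose chord is $[p,q]$. So a dense set of chords of $\Delta_S$ arises from relays.

(a) We show by induction on $n\geq2$ that on $\Delta_S$ the form $\omega$ has a smooth primitive which vanishes at all vertices. For $n=2$ a relay runs along the edge, so this is the hypothesis. For $n\geq3$, the primitives on the facets of $\Delta_S$ agree on their intersections. In the coordinate $w$ they define a continuous function $\psi$ on $\partial\Delta_S$, and the hypothesis gives
\[
\int_{[p,q]}\Phi^*\omega=\psi(q)-\psi(p)
\]
for the chords above. By continuity this holds for all $p,q\in\partial\Delta_S$.

Intersect $\Delta_S$ with a two-dimensional plane which lies in its affine hull and meets its relative interior. By Stokes' theorem, $\dif\Phi^*\omega$ integrates to zero over the intersection of the resulting polygon with any half-plane. A finite signed measure which vanishes on all half-planes is zero, by the Cram\'er--Wold theorem. As the plane was arbitrary, $\Phi^*\omega$ is closed on $\Delta_S$, and hence so is $\omega$. It has a primitive because $\Delta_S$ is convex, and by the case $n=2$ this primitive takes the same value at all vertices.

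(b) The hypothesis says that $\int V(g^2/\|g\|^2)\|g\|^{-2}\dif s=0$, where the square is taken coordinatewise. Take a relay of all $K$ alleles, and let $\tilde g$ be $g$ with its last coordinate replaced by $0$. Letting $A_K\to\infty$, dominated convergence gives
\[
\int_{\alpha_2}^{\alpha_K}V\big(\tilde g^2/\|\tilde g\|^2\big)\|\tilde g\|^{-2}\dif s=0\qquad\text{for all }\alpha_K\in(\alpha_{K-1},\alpha_1+\pi).
\]
Differentiating in $\alpha_K$ shows that $V$ vanishes at $\tilde g(\alpha_K)^2/\|\tilde g(\alpha_K)\|^2$. By varying $A_1,\dots,A_{K-1}$, this can be any point in the relative interior of $F_K$. The labelling was arbitrary, so $V=0$ on $\partial\Delta$.

Only the chord now contributes to the integral. Along it $g''=-g$, so the numerator of
\[
\frac{\dif w}{\dif s}=\frac{g'\sum_jg_j-g\sum_jg'_j}{(\sum_jg_j)^2}
\]
is a constant vector. Hence $\|g\|^{-2}\dif s$ is a constant multiple of $\|w\|^{-2}$ times arc length. Extend $V(\Phi(w))/\|w\|^2$ by zero to the affine hull of $\Delta$. This is a continuous, compactly supported function on a space of dimension $K-1\geq2$, and its integral over every line is zero. Its Fourier transform therefore vanishes.
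\end{proof}

\subsection{Identification of the generator and mutual singularity}
We can now state our main result.

\begin{theorem}\label{main}
Let $X$ and $X'$ be Wright--Fisher diffusions with $K\geq2$ alleles, generators $c\G$ and $c'\G'$ as in \eqref{generator}, and arbitrary initial distributions. Suppose that both satisfy \eqref{assumption}. If $(\cR_1,\dots,\cR_K)$ and $(\cR'_1,\dots,\cR'_K)$ have the same law, then $c=c'$ and $b=b'$.
\end{theorem}

\begin{corollary}\label{singular}
If $X$ and $X'$ satisfy \eqref{assumption} and $(c,b)\neq(c',b')$, then the laws of their records on $[0,\infty)$ are mutually singular, whatever the initial distributions.
\end{corollary}
\begin{proof}[Proof of Corollary \ref{singular}]
By Theorem \ref{main}, some event $D$ of the record has different probabilities for the two stationary processes. These processes are mixing. So for each of them, the proportion of integers $k\leq n$ for which the record shifted by $k$ belongs to $D$ converges almost surely to the stationary probability of $D$. This convergence is a shift-invariant event. By convergence to stationarity in total variation, it has probability one under every initial distribution.
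\end{proof}

\begin{corollary}\label{oneset}
Consider diffusions satisfying \eqref{assumption} for which $\theta_1,\dots,\theta_K$ are distinct constants, with arbitrary smooth selection. Within this class, the law of the single random set $\cR:=\{t\geq0:X_t\in\partial\Delta\}$ determines $K$, $c$ and $b$, up to a relabelling of the alleles.
\end{corollary}
\begin{proof}[Proof of Corollary \ref{oneset}]
By \eqref{support} and Lemma \ref{cheap}(a), each $\cR_i$ is almost surely non-empty. By Lemma \ref{dimension}, it has dimension $1-\theta_i>0$ in every open interval which it meets, while $\cR_i\cap\cR_j$ is empty or has smaller dimension for $j\neq i$. Hence the points of $\cR_i$ which lie in no other zero set are dense in $\cR_i$.

It follows that the positive values of $\dimH(\cR\cap J)$, as $J$ ranges over open intervals with rational endpoints, are exactly $1-\theta_1,\dots,1-\theta_K$. Moreover, $\cR_i$ meets an open set if and only if that set contains such an interval $J$ with $\dimH(\cR\cap J)=1-\theta_i$. If we label the alleles in increasing order of $\theta_i$, the record is therefore a measurable function of $\cR$, and Theorem \ref{main} applies.
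\end{proof}

In the proof of the theorem, Hausdorff dimension identifies the part of the drift which cannot be changed by Girsanov's theorem. A single relay then identifies what remains up to a gradient, and a long succession of relays identifies the gradient.

\begin{proof}[Proof of Theorem \ref{main}]
If $K=2$, then $b_1-\frac12(\theta_1-|\theta|x_1)$ vanishes at both endpoints, so $b$ has the form \eqref{gradient}, and so does $b'$. By convergence in total variation the stationary records have the same law, and Theorem \ref{reversible} gives the result. From now on $K\geq3$.

By Proposition \ref{vertex} we may start both processes at any vertex. Given a relay $\gamma$, we start them at $\gamma(0)$, omit the subscript, and write $E^\eps:=\{X^{(\eps)}\in E_\gamma\}$. Proposition \ref{concentration} gives $\eps\log\PP(E^\eps)\to-I(\gamma)/c$. Hence $c=c'$, and we may take $c=1$.

\smallskip\noindent\emph{Step 1: the functions $\theta_i$ agree.}
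Let $y$ be in the relative interior of $F_1$. Choose a relay of all $K$ alleles which is at $y$ at the end $t_*$ of the lifetime $J_1=[0,t_*)$. This is possible because $g_j(\alpha_1+\pi)=A_j\sin(\alpha_j-\alpha_1)$ and the $A_j$ are arbitrary. On $E^\eps$, the first zero $T$ of the first coordinate of $X^{(\eps)}$ satisfies $T\leq t_*$. By Proposition \ref{concentration}, conditionally on $E^\eps$ we have $T\to t_*$ and $X_{\eps T}\to y$ in probability. The same is true for $X'$.

By Lemma \ref{dimension}, $1-\theta_1(X_{\eps T})$ is the local Hausdorff dimension of $\cR_1$ at its first point. This is a function of the record, so its conditional law is the same for both processes. Letting $\eps\to0$ gives $\theta_1(y)=\theta'_1(y)$. The same argument applies to every allele.

\smallskip\noindent\emph{Step 2: the drifts differ by a gradient.}
By Step 1, $b_i'-b_i=x_i\sigma_i$ for smooth functions $\sigma_i$. Since $\sum_ix_i\sigma_i=0$, this reads $b'-b=a\sigma$. By Girsanov's theorem and uniqueness for the martingale problem, $\PP'$ has density $Z_t$ with respect to $\PP$ up to time $t$, where
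\[
\log Z_t=\int_0^t\sigma(X_s)\cdot\dif X_s-\int_0^t\big(\sigma\cdot b+\tfrac12\sigma^\top a\sigma\big)(X_s)\dif s.
\]
Put $\omega:=\sum_i\sigma_i\dif x_i$ and let $\gamma$ be any relay. We have
\[
\log Z_\eps=\int_0^1\sigma(\gamma(t))\cdot\dif X^{(\eps)}_t+N_\eps+O(\eps),
\]
where $N_\eps$ is the integral of $\sigma(X^{(\eps)})-\sigma(\gamma)$ against the martingale part of $X^{(\eps)}$. Integration by parts shows that the first term is a continuous functional of $X^{(\eps)}$. Conditionally on $E^\eps$, it converges in probability to $\int_\gamma\omega$.

On $\{\sup|X^{(\eps)}-\gamma|<\rho\}$, the quadratic variation of $N_\eps$ is at most $C\rho^2\eps$. So, for $\eta>0$,
\[
\PP\big(|N_\eps|>\eta,\ \sup|X^{(\eps)}-\gamma|<\rho\big)\leq2e^{-\eta^2/(2C\rho^2\eps)}.
\]
For small $\rho$ this is negligible compared with $\PP(E^\eps)$. Thus $\log Z_\eps\to\int_\gamma\omega$ in conditional probability. But $\EE[Z_\eps\mid E^\eps]=\PP'(E^\eps)/\PP(E^\eps)=1$, and Fatou's lemma gives $\int_\gamma\omega\leq0$. The reversed relay gives the opposite inequality.

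By Lemma \ref{Xray}(a), $\omega=\dif\varphi$ on $\Delta$. Hence $b'-b=a\nabla\varphi$, and It\^o's formula gives
\begin{equation}\label{FK}
\log Z_t=\varphi(X_t)-\varphi(X_0)-\int_0^tV(X_s)\dif s,\qquad V:=e^{-\varphi}\G e^{\varphi}.
\end{equation}

\smallskip\noindent\emph{Step 3: the function $V$ vanishes.}
Fix a relay $\gamma$, write $I:=I(\gamma)$, and put $v:=\int_0^1V(\gamma(t))\dif t$. Let $\gamma^k$ be $\gamma$ for even $k$, and its time reversal for odd $k$. Let $E^\eps_n$ be the event that the block $(X_{\eps(k+t)})_{t\in[0,1]}$ belongs to $E_{\gamma^k}$ for each $k=0,\dots,n-1$. Fix $\rho>0$, and call the $k$th block \emph{bad} if its uniform distance from $\gamma^k$ is at least $\rho$.

Take $\chi$ as in Proposition \ref{concentration}(b) for both relays, and set $\beta:=\rho\chi/4$. In part (a) for each relay, take $U_1$ to be the neighbourhood $U_0$ of the other. For all small $\eps$ and all $n$, the Markov property gives
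\begin{align*}
\PP(E_n^\eps)&\geq e^{-n(I+\beta)/\eps},\\
\PP(E_n^\eps,\text{ at least $\rho n$ blocks are bad})&\leq2^ne^{-n(I-\beta+\rho\chi)/\eps}.
\end{align*}
The ratio of the second probability to the first is at most $(2e^{-\rho\chi/(2\eps)})^n$. We now fix $\eps$ so small that this is at most $1/2$ for every $n$.

When fewer than $\rho n$ blocks are bad, $\int_0^{n\eps}V(X_s)\dif s\leq n\eps(v+\eta_\rho)$, where
\[
\eta_\rho:=\sup_{|x-y|\leq\rho}|V(x)-V(y)|+2\rho\sup|V|.
\]
Since $E_n^\eps$ is an event of the record, \eqref{FK} yields
\[
1=\EE[Z_{n\eps}\mid E_n^\eps]\geq\tfrac12\exp\big(-2\sup|\varphi|-n\eps(v+\eta_\rho)\big).
\]
Letting $n\to\infty$ gives $v+\eta_\rho\geq0$, and letting $\rho\to0$ gives $v\geq0$. Interchanging $X$ and $X'$ replaces $(\varphi,V)$ by $(-\varphi,-V)$, so $v=0$. By Lemma \ref{Xray}(b), $V=0$.

Finally, $\G e^\varphi=0$, so $e^{\varphi(X_t)}$ is a martingale. Started at a point where $\varphi$ is maximal, it must remain constant. By \eqref{support}, $\varphi$ is constant on $\Delta$, and therefore $b=b'$.
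\end{proof}

\begin{remark}
The infinite horizon in Corollary \ref{singular} is necessary. By Step 2, diffusions with the same starting point, the same $c$ and the same functions $\theta_i$ have equivalent laws on every bounded interval. Some upper bound in \eqref{assumption} is also necessary, since for constant $\theta_i\geq1$ the zero sets of a process started in $\Delta^\circ$ are empty. Our results concern identifiability, and the rare events used in the proof give no useful rate of estimation. By Remark \ref{sharp}, $K-2$ zero sets are not enough in Theorem \ref{main}. We do not know whether $K-1$ are enough without reversibility.
\end{remark}

\appendix
\renewcommand{\theequation}{\thesection\arabic{equation}}
\setcounter{equation}{0}

\section{Unique continuation from a face}\label{SectionAppendix}

This appendix proves the result used in Proposition \ref{waves}. We keep the setting of Section \ref{SectionKilled}, and write $\vartheta:=\theta_i\in(0,1)$ and $r:=r_i$. Let $\mathcal D$ be the space of functions $f$ in the domains of both $H$ and $H_i$ for which $Hf=H_if$. It is complete in the graph norm. In this appendix $\|\cdot\|$ denotes an $L^2$ norm.

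\begin{proposition}\label{UCP}
Let $u:(-T,T)\to L^2(m)$ be smooth, with $u(t)\in\mathcal D$ and $u''=-Hu$. Then $u(0)=0$ almost everywhere on $\{r<T\}$.
\end{proposition}

In the interior we use the global form of Tataru's theorem \cite{Tataru}, \cite[Chapter 3]{KKL}. Consider a wave equation on a Riemannian manifold whose lower-order coefficients are smooth and independent of time. The theorem states that a locally $H^1$ solution on the time interval $(-T,T)$ which vanishes on $(-T,T)\times O$, for an open set $O$, also vanishes on $\{|t|+\operatorname{dist}(x,O)<T\}$. It does not apply at $F_i$, where the coefficients are singular. We cross that face using a Carleman estimate and the Gaussian transform of Robbiano \cite{Robbiano}.

\subsection{Separation of variables}
Put $y:=(x_j/(1-x_i))_{j\neq i}$. When $W=0$, the variables $r$ and $y$ are independent under $m$. The density of $r$ is $p(r)\propto x_i^{\vartheta-1/2}(1-x_i)^{|\theta|-\vartheta-1/2}$, the law of $y$ is Dirichlet, and a direct calculation gives
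\[
2\G=p^{-1}\partial_r\,p\,\partial_r+2\sec^2(r/2)\,\G_y.
\]
Here $\G_y$ is the neutral generator of the other $K-1$ alleles, and is zero if $K=2$. It has an orthonormal basis of polynomial eigenfunctions $Q_n$, with $-2\G_yQ_n=\lambda_nQ_n$ and $\lambda_n\geq0$.

For general $W$, multiplication by a constant multiple of $e^W\sqrt p$ maps $L^2(m)$ unitarily onto the $L^2$ space of $\dif r$ times the Dirichlet law. Conjugation by $e^W$ replaces the selection term by a bounded potential. Also, $\sqrt p$ is $r^{\vartheta-1/2}$ times a smooth, even, positive function. Hence $-2\G$ is transformed into
\begin{equation}\label{normalform}
L-2\sec^2(r/2)\,\G_y+q(r,y),\qquad L:=-\partial_r^2+\frac\kappa{r^2},\quad\kappa:=(1-\vartheta)^2-\tfrac14,
\end{equation}
where $q$ is bounded on $\{r\leq1\}$. For $f\in L^2(m)$, let $f_n(r)$ be the coefficient of $Q_n$ in its transform.

\begin{lemma}\label{minimal}
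Let $f\in\mathcal D$ and $r_0\leq1$. Let $\zeta$ be smooth, supported in $[0,r_0)$, and equal to one near $0$. Then $\zeta f_n$ lies in the closure of $C_c^\infty(0,r_0)$ in the norm $\|g\|+\|Lg\|$.
\end{lemma}
\begin{proof}
The functions $g=e^{-W}h(r)Q_n(y)$ with $h\in C_c^\infty(0,1)$ are smooth on $\Delta$. The identity $\langle Hf,g\rangle=\langle f,Hg\rangle$ therefore gives
\begin{equation}\label{modes}
Lf_n+\lambda_n\sec^2(r/2)f_n=(Hf-qf)_n\qquad\text{on }(0,1),
\end{equation}
and in particular $Lf_n\in L^2(0,1)$. The same identity holds with $h=\zeta$. By Lemma \ref{domain} and $Hf=H_if$, we also have $\langle Hf,g\rangle=\langle f,-2\G g\rangle$ when $h=x_i^{1-\vartheta}\zeta$. Comparing with \eqref{modes} and integrating by parts, we see that the Wronskians of $f_n$ with $\sqrt p$ and with $x_i^{1-\vartheta}\sqrt p$ both vanish at $0$.

These two functions belong to the maximal domain of $L$ on $(0,1)$. Their own Wronskian is $p\,\partial_rx_i^{1-\vartheta}$, which has a non-zero limit at $0$. By Pl\"ucker's identity, the Wronskian of $f_n$ with every element of the maximal domain vanishes at $0$. Thus $\zeta f_n$ has zero boundary form at both ends of $(0,r_0)$, which characterises the stated closure \cite[Section 9.2]{Teschl}.
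\end{proof}

\subsection{A Carleman estimate}
Put $\psi(s,r):=-s^2/2-r^\vartheta/\vartheta$.

\begin{lemma}\label{Carleman}
There is $r_0\in(0,1)$ such that, for all $\tau\geq1$, $\lambda\geq0$ and $w\in C_c^\infty((-1,1)\times(0,r_0))$,
\[
\tau^3\|e^{\tau\psi}w\|^2\leq\big\|e^{\tau\psi}\big(-\partial_s^2+L+\lambda\sec^2(r/2)\big)w\big\|^2.
\]
\end{lemma}
\begin{proof}
We may take $w$ real. Put $v:=e^{\tau\psi}w$ and $U:=\kappa r^{-2}+\lambda\sec^2(r/2)$. The right-hand side is $\|Sv+Bv\|^2\geq\|Sv\|^2+2\langle Sv,Bv\rangle$, where
\[
S:=-\partial_s^2-\partial_r^2+U-\tau^2(\psi_s^2+\psi_r^2),\qquad B:=\tau(2\psi_s\partial_s+2\psi_r\partial_r+\psi_{ss}+\psi_{rr}).
\]
Integration by parts gives
\begin{align*}
2\langle Sv,Bv\rangle={}&\tau\int\big(4\psi_{rr}v_r^2-\psi_{rrrr}v^2-2\psi_rU_rv^2\big)\\
&-4\tau\|v_s\|^2+4\tau^3\int(\psi_{rr}\psi_r^2-s^2)v^2.
\end{align*}
We have $\psi_{rr}=(1-\vartheta)r^{\vartheta-2}$ and $\psi_{rrrr}=(1-\vartheta)(2-\vartheta)(3-\vartheta)r^{\vartheta-4}$. Since $\sec^2(r/2)$ is increasing, $-2\psi_rU_r\geq-4\kappa r^{\vartheta-4}$. By Hardy's inequality $4\int r^{\vartheta-2}v_r^2\geq(3-\vartheta)^2\int r^{\vartheta-4}v^2$, the first integral is at least
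\[
\big((1-\vartheta)(3-\vartheta)-4\kappa\big)\int r^{\vartheta-4}v^2=\vartheta(4-3\vartheta)\int r^{\vartheta-4}v^2\geq0.
\]
As $\kappa\geq-1/4$, the unweighted Hardy inequality gives $\|v_s\|^2\leq\langle Sv,v\rangle+\tau^2\int(s^2+r^{2\vartheta-2})v^2$. Using $4\tau\langle Sv,v\rangle\leq\|Sv\|^2+4\tau^2\|v\|^2$, we arrive at
\[
\|Sv+Bv\|^2\geq4\tau^3\int\big((1-\vartheta)r^{3\vartheta-4}-r^{2\vartheta-2}-2s^2-\tau^{-1}\big)v^2.
\]
Since $3\vartheta-4<2\vartheta-2<0$, the bracket exceeds $1/4$ for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{UCP}]
Fix $T_1,h>0$ with $T_1+h<T$, and take $\chi\in C_c^\infty(-T,T)$ equal to one on $[-T_1-h,T_1+h]$. For $\mu\geq1$, the function
\[
F_\mu(z):=\sqrt{\frac\mu{2\pi}}\int e^{-\mu(t-z)^2/2}\chi(t)u(t)\dif t
\]
is entire with values in $\mathcal D$. For $|t_0|\leq T_1$ put $w(s):=F_\mu(t_0+\mathrm is)$. Then $(H-\partial_s^2)w$ is given by the same integral with $2\chi'u'+\chi''u$ in place of $\chi u$. Hence, uniformly in $t_0$,
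\begin{equation}\label{FBI}
\|w\|+\|w_s\|+\|Hw\|\leq C\sqrt\mu\,e^{\mu s^2/2},\qquad\|(H-\partial_s^2)w\|\leq C\sqrt\mu\,e^{\mu(s^2-h^2)/2}.
\end{equation}

Choose $0<\eta<h^2/14$ with $6\eta<1$ and $3\eta<r_0^\vartheta/\vartheta$. Let $\zeta=\zeta_1(s)\zeta_2(r)$ be a smooth cutoff which equals one where $s^2/2$ and $r^\vartheta/\vartheta$ are both at most $2\eta$, and is supported where both are less than $3\eta$. The weight $\psi$ is bounded, so by Lemma \ref{minimal} and approximation, Lemma \ref{Carleman} applies to each $\zeta w_n$ with $\lambda=\lambda_n$. Sum over $n$, use \eqref{modes}, and absorb the bounded potential $q$. For large $\tau$ we obtain
\[
\|e^{\tau\psi}\zeta w\|\leq\|e^{\tau\psi}(H-\partial_s^2)(\zeta w)\|,
\]
where the norms are now those of $L^2(\dif s\otimes m)$ and $H$ acts as the differential operator $-2\G$.

The terms containing derivatives of $\zeta$ are supported in $\{\psi\leq-2\eta\}$. They involve $w$, $w_s$ and, away from $r=0$, the derivative $w_r$, which is controlled by $\langle Hw,w\rangle$. On the support of $\zeta$ we have $\psi\leq0$ and $s^2/2<3\eta$. Taking $\tau=4\mu$ and using \eqref{FBI}, we find
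\[
\|w1_{\{\psi>-\eta\}}\|\leq C\sqrt\mu\,e^{7\mu\eta}\big(e^{-8\mu\eta}+e^{-\mu h^2/2}\big)\longrightarrow0\qquad\text{as }\mu\to\infty,
\]
uniformly in $t_0$.

The set $\{\psi>-\eta\}$ contains a rectangle $\{|s|<s_1,\ r<r_1\}$. By the mean value property of holomorphic functions, $F_\mu(t)1_{\{r<r_1\}}\to0$ for $|t|<T_1$. On the other hand, $F_\mu(t)\to u(t)$. So $u$ vanishes on $(-T_1,T_1)\times\{r<r_1\}$.

In $\Delta^\circ$, the equation $u''+Hu=0$ is a wave equation for the metric $d$ with smooth, time-independent coefficients. Every $x\in\Delta^\circ$ is joined to $\{r<r_1\}$ within $\Delta^\circ$ by a curve of length less than $r(x)$, along which $y$ is constant. Tataru's theorem gives $u(0)=0$ on $\{r<T_1\}$, and we let $T_1\to T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~Albeverio and C.~Marinelli. On the reconstruction of the drift of a diffusion from transition probabilities which are partially observed in space. arXiv:math/0411008, 2004.

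\bibitem{AS} P.~L. Antonelli and C.~Strobeck. The geometry of random drift I. Stochastic distance and diffusion. \emph{Adv. Appl. Probab.}, 9, 1977.

\bibitem{BC} G.~Bal and T.~Chou. On the reconstruction of diffusions from first-exit time distributions. \emph{Inverse Problems}, 20, 2004.

\bibitem{Belishev} M.~I. Belishev. A unitary invariant of a semi-bounded operator in reconstruction of manifolds. \emph{J. Operator Theory}, 69, 2013.

\bibitem{BK} M.~I. Belishev and Y.~V. Kurylev. To the reconstruction of a Riemannian manifold via its spectral data (BC-method). \emph{Comm. Partial Differential Equations}, 17, 1992.

\bibitem{Bertoin} J.~Bertoin. Subordinators: examples and applications. In \emph{Lecture Notes in Math.} 1717. Springer, 1999.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, third edition, 2012.

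\bibitem{Jenkins} P.~A. Jenkins. The mutual arrangement of Wright--Fisher diffusion path measures and its impact on parameter estimation. arXiv:2410.15955, 2024.

\bibitem{JKRSSV} P.~A. Jenkins, J.~Koskela, V.~M. Rivero, J.~Sant, D.~Span\`o, and I.~Valenti\'c. Excursion theory for the Wright--Fisher diffusion. arXiv:2309.16271, 2023.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev, and M.~Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{Knight} F.~B. Knight. Characterization of the L\'evy measures of inverse local times of gap diffusion. In \emph{Seminar on Stochastic Processes, 1981}. Birkh\"auser, 1981.

\bibitem{KW} S.~Kotani and S.~Watanabe. Krein's spectral theory of strings and generalized diffusion processes. In \emph{Lecture Notes in Math.} 923. Springer, 1982.

\bibitem{KL} Y.~Kurylev and M.~Lassas. Gelf'and inverse problem for a quadratic operator pencil. \emph{J. Funct. Anal.}, 176, 2000.

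\bibitem{Kwasnicki} M.~Kwa\'snicki. Boundary traces of shift-invariant diffusions in half-plane. arXiv:1912.00072, 2019.

\bibitem{PS} P.~Piiroinen and M.~Simon. Probabilistic interpretation of the Calder\'on problem. arXiv:1503.05949, 2015.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Robbiano} L.~Robbiano. Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques. \emph{Comm. Partial Differential Equations}, 16, 1991.

\bibitem{SV} J.~Sant and I.~Valenti\'c. From invasion to replacement: excursions of the Moran model. arXiv:2611.31663, 2026.

\bibitem{Simon} B.~Simon. A new approach to inverse spectral theory, I. Fundamental formalism. \emph{Ann. of Math.}, 150, 1999.

\bibitem{Tataru} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20, 1995.

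\bibitem{Teschl} G.~Teschl. \emph{Mathematical Methods in Quantum Mechanics}. American Mathematical Society, second edition, 2014.

\end{thebibliography}

\end{document}
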